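\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\stwo}{{\bf S}^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[Nonstationary tangent maps]{Nonstationary tangent maps from an explicit K\"ahler metric}
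\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that a stationary harmonic map from a domain in $\R^5$ into a compact K\"ahler surface can have a nonstationary tangent map. The map is $(z,a,z/a,az)$, where $z$ is the stereographic coordinate of $x/|x|$ and $(x,a)\in\R^3\times\C$. The target metric is written in closed form, and the balancing condition behind stationarity reduces to the addition law for the hyperbolic tangent. The map is defined on all of $\R^5$, and the metric is real-analytic.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet energy $\int_\Omega|du|^2$ of maps $u\in W^{1,2}(\Omega,N)$, where $\Omega\subset\R^n$ is open and $N$ is a compact Riemannian manifold. Critical points for variations of the values of $u$ are called \emph{weakly harmonic}. Those that are critical for reparametrizations of $\Omega$ as well are called \emph{stationary}; energy minimizers are examples. The books \cite{Simon,LinWang} cover the general theory.

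\subsection{Background}

Singularities of a stationary map $u$ are studied through its \emph{tangent maps}. At the origin, these are the weak $W^{1,2}_\loc$-limits of the rescalings $u_\rho(y)=u(\rho y)$ along sequences $\rho\downarrow0$. When $u$ is minimizing, the convergence is strong and the limit is minimizing, by Schoen--Uhlenbeck~\cite{SU} and Luckhaus~\cite{Luckhaus}. When $u$ is only stationary, energy may be lost in the limit. Lin~\cite{Lin} showed that this requires harmonic $2$-spheres in $N$, and Naber--Valtorta~\cite{NV} identified the lost energy with the energy of such spheres.

Stationarity may be lost together with the energy. Li--Tian~\cite{LiTian} derived a blow-up formula for weakly convergent sequences of stationary maps, and Ding--Li--Li~\cite{DLL} found such a sequence with a nonstationary limit. Recently, Li--Wang~\cite{LW} showed that this can happen even for the rescalings of a single map. Their target is $\CP^1\times\CP^1$ blown up at four points in tetrahedral position, and its smooth K\"ahler metric is built by a sequence of cutoffs and corrections.

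\subsection{Main Theorem}

The purpose of this paper is to give a simpler proof of their result, in the following form.

\begin{theorem}\label{thm:main}
There are a compact K\"ahler surface $(X,g)$, with $g$ real-analytic, and a stationary harmonic map $u\in W^{1,2}_\loc(\R^5,X)$ with the following property. As $\rho\downarrow0$, the whole family $u_\rho$ converges weakly in $W^{1,2}_\loc(\R^5,X)$ to a weakly harmonic map $\phi$ that is not stationary.
\end{theorem}

Restricting $u$ to a ball about the origin gives \cite[Theorem~1.1]{LW}. The analyticity of $g$ and the fact that $u$ is entire are by-products of the proof.

\begin{remark}\label{rem:higher}
As in \cite[Remark~1.2]{LW}, adding variables on which $u$ does not depend gives an example in each dimension $n>5$. See the end of Section~\ref{sec:tangent}.
\end{remark}

The example can be stated in full here. Let $\sigma$ be the area form and $h$ the height function of the unit sphere $\stwo=\CP^1$, and let $\sigma_k$, $h_k$ be their pullbacks to $(\CP^1)^4$ from the $k$-th factor. We take
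\begin{equation}\label{eq:X}
 X=\overline{\big\{(z,\,a,\,z/a,\,az):z,a\in\C^*\big\}}\subset(\CP^1)^4,
\end{equation}
where $\C^*=\C\setminus\{0\}$. Its K\"ahler form is
\begin{equation}\label{eq:Omega}
 \Omega_X=K(\sigma_1+\sigma_2+\sigma_3+\sigma_4)+\sigma_3+\ddbar\big[h_2(3h_1-h_3)\big],
\end{equation}
where $K$ is a large constant. For $(x,a)\in\R^3\times\C$, with $z\in\CP^1$ the point $x/|x|$, the two maps are
\[
 u(x,a)=(z,\,a,\,z/a,\,az),\qquad \phi(x,a)=(z,\,0,\,\infty,\,0).
\]

\subsection{Strategy of the proof}

The \emph{barycenter} of a smooth map $f:\stwo\to N$ is
\[
 b(f)=\int_{\stwo}\omega\,|df(\omega)|^2\,\dd\omega\in\R^3.
\]
For harmonic $f$, the cone $f(x/|x|)$ is stationary exactly when $b(f)=0$. This observation is attributed to Hardt in \cite[Section~2.2]{GGZ}, and it was used in \cite{DLL}.

The outline of the argument is that of Li--Wang. One sets $u(x,a)=\Gamma_a(x/|x|)$, where $\Gamma_a$ is a holomorphic family of spheres in a blow-up of $\CP^1\times\CP^1$. One needs $b(\Gamma_a)=0$ for $a\ne0$, while the weak limit $\gamma$ of $\Gamma_a$ as $a\to0$ has $b(\gamma)\neq0$. The idea of giving the bubbles unequal areas and restoring the balance by a $\partial\bar\partial$-exact term is also theirs. Our proof differs in both of its steps.

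First, the metric \eqref{eq:Omega} is balanced by an exact identity, the addition law
\[
 h(aw)=\frac{h(a)+h(w)}{1+h(a)h(w)}.
\]
Both $b(\Gamma_a)$ and $b(\gamma)$ are then elementary integrals. This replaces the flattening of Chern forms, the smoothness of fiber integrals, the linear system for the correction, the intersection numbers and the convergence of currents in \cite[Section~3]{LW}.

Second, we make no pointwise estimates near the singular rays of $u$. We cut out the entire subspace $\{a=0\}$. Although it has codimension only two, conformality in the variable $a$ shows that no stress passes through it. A single cutoff argument then gives the Sobolev regularity, the weak harmonicity and the inner variation of both $u$ and $\phi$.

Apart from textbook facts recalled in Section~\ref{sec:prelim}, the proof is self-contained. In particular, no result of \cite{LW} is used.

\subsection{Organization}

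Section~\ref{sec:prelim} contains the formula for the inner variation. The barycenters are computed in Section~\ref{sec:target}. Sections~\ref{sec:map} and~\ref{sec:tangent} apply the formula to $u$ and to $\phi$, which proves Theorem~\ref{thm:main}. Section~\ref{sec:defect}, which is not needed for the theorem, locates the lost energy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak harmonicity and stationarity}

Embed $N$ isometrically in some $\R^L$, with second fundamental form $A$. A map $v\in W^{1,2}_\loc(\R^n,N)$ is weakly harmonic if the tension field $\tau(v)=\Delta v+A(v)(dv,dv)$ vanishes as a distribution. Its stress tensor and inner variation are
\[
 \cS(V,W)=|dv|^2\,V\cdot W-2\langle dv(V),dv(W)\rangle,
 \qquad
 \cD_v(Y)=\int_{\R^n}\cS_{kl}\,\partial_kY^l.
\]
A weakly harmonic map is stationary if $\cD_v(Y)=0$ for all $Y\in C_c^\infty(\R^n;\R^n)$. Where $v$ is smooth, $\partial_k\cS_{kl}=-2\langle\tau(v),\partial_lv\rangle$. Hence $\cD_v(Y)=0$ whenever $Y$ is supported in an open set on which $v$ is smooth and harmonic.

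\subsection{Holomorphic spheres}

We identify $z\in\CP^1=\C\cup\{\infty\}$ with the point
\[
 \omega=\frac{(2\operatorname{Re}z,\ 2\operatorname{Im}z,\ 1-|z|^2)}{1+|z|^2}\in\stwo.
\]
The height function and the area form are then
\[
 h(z)=\omega_3=\frac{1-|z|^2}{1+|z|^2},
 \qquad
 \sigma=\frac{2i\,dz\wedge d\bar z}{(1+|z|^2)^2}.
\]
Direct computation gives
\begin{equation}\label{eq:h}
 \ddbar h=-h\sigma,\qquad
 \int\sigma=4\pi,\qquad \int h\,\sigma=0,\qquad \int h^2\sigma=\frac{4\pi}3.
\end{equation}
Moreover, for $a\in\C^*$ and $w\in\CP^1$,
\begin{equation}\label{eq:addition}
 h(aw)\big(1+h(a)h(w)\big)=h(a)+h(w).
\end{equation}
Indeed, both sides equal $2(1-|aw|^2)(1+|a|^2)^{-1}(1+|w|^2)^{-1}$. Since $h(z)=-\tanh\log|z|$, this is the addition law for $\tanh$.

Now let $N$ be K\"ahler, with K\"ahler form $\Omega_N=g(J\cdot,\cdot)$. A holomorphic map $f$ from a Riemann surface into $N$ is harmonic \cite{ES} and weakly conformal, and its energy measure $|df|^2\,\dd\mathrm{vol}$ equals $2f^*\Omega_N$. For a holomorphic sphere, therefore,
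\begin{equation}\label{eq:b}
 b(f)=2\int_{\stwo}\omega\,f^*\Omega_N.
\end{equation}

\subsection{A stationarity criterion for families of cones}

We write points of $\R^5$ as $(x,a)\in\R^3\times\C$, with $x=r\omega$ in polar coordinates, and vector fields as $Y=(Y_x,Y_a)$. Put $Q_R=\{|x|<R,\ |a|<R\}$, and let $\dd a$ be Lebesgue measure on $\C$. The next result contains all the analysis in the proof; compare \cite[Proposition~2.1 and Theorem~4.4]{LW}.

\begin{proposition}\label{prop:criterion}
Let $N$ be a compact K\"ahler manifold and let $F:\CP^1\times\C^*\to N$ be holomorphic. Suppose that, for some constant $\Lambda$,
\begin{equation}\label{eq:slices}
 \sup_{a\in\C^*}\int_{\stwo}|d_\omega F|^2\,\dd\omega\le\Lambda,
 \qquad
 \sup_{\omega\in\stwo}\int_{\C^*}|d_aF|^2\,\dd a\le\Lambda.
\end{equation}
Then $v(x,a)=F(x/|x|,a)$ lies in $W^{1,2}_\loc(\R^5,N)$, is weakly harmonic, and satisfies $\int_{Q_R}|dv|^2\le\frac73\pi\Lambda R^3$ for all $R>0$. Its inner variation is
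\begin{equation}\label{eq:variation}
 \cD_v(Y)=-\int_{\C^*}b\big(F(\cdot,a)\big)\cdot Y_x(0,a)\,\dd a
 \qquad\text{for all }Y\in C_c^\infty(\R^5;\R^5).
\end{equation}
\end{proposition}

\begin{proof}
The map $v$ is smooth on $U=\{x\ne0,\ a\ne0\}$, a set of full measure. It is harmonic there, because $\tau(v)=r^{-2}\tau(F(\cdot,a))+\tau(F(\omega,\cdot))$ and both partial maps are holomorphic curves. Since $|d_xv|^2=r^{-2}|d_\omega F|^2$, we have
\begin{equation}\label{eq:x-energy}
 \int_{|x|<R}|d_xv(x,a)|^2\,\dd x\le\Lambda R\qquad\text{for each }a\ne0.
\end{equation}
Together with the second bound in \eqref{eq:slices}, this gives the energy bound on $Q_R\cap U$.

We use the standard logarithmic cutoff. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$, and put $\chi_j(t)=\chi(j^{-1}\log t)$. Then $\chi_j'(t)\,\dd t$ is a probability measure on $[e^{-2j},e^{-j}]$, and
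\begin{equation}\label{eq:log}
 \int_0^\infty\chi_j'(t)^2\,t^2\,\dd t\le\int_0^\infty\chi_j'(t)^2\,t\,\dd t=\frac1j\int_\R(\chi')^2\longrightarrow0.
\end{equation}
The functions $\zeta_j(x,a)=\chi_j(|x|)\chi_j(|a|)$ vanish near $\R^5\setminus U$ and tend to $1$ on $U$. By \eqref{eq:log}, $\nabla\zeta_j\to0$ in $L^2(Q_R)$ for every $R$.

For $\varphi\in C_c^\infty(\R^5;\R^L)$, integration by parts in $U$ gives
\[
 \int v\cdot\partial_k(\zeta_j\varphi)=-\int\partial_kv\cdot\zeta_j\varphi,
 \qquad
 \int dv\cdot d(\zeta_j\varphi)=\int A(v)(dv,dv)\cdot\zeta_j\varphi.
\]
The terms containing $\nabla\zeta_j$ tend to zero, since $v$ and $dv$ are locally square integrable. The other terms converge by dominated convergence. So $v\in W^{1,2}_\loc$, and $v$ is weakly harmonic.

Now let $Y$ be supported in $Q_R$. Since $\zeta_jY$ is supported in $U$,
\begin{equation}\label{eq:split}
 0=\cD_v(\zeta_jY)=\int\zeta_j\,\cS_{kl}\,\partial_kY^l+I_j+J_j,
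\end{equation}
where, with the unit vectors $\nu=(\omega,0)$ and $e=(0,a/|a|)$,
\[
 I_j=\int\chi_j'(|x|)\chi_j(|a|)\,\cS(\nu,Y),
 \qquad
 J_j=\int\chi_j(|x|)\chi_j'(|a|)\,\cS(e,Y).
\]
The first term on the right of \eqref{eq:split} tends to $\cD_v(Y)$.

As $dv(\nu)=0$, we have $\cS(\nu,Y)=|dv|^2\,\omega\cdot Y_x$. Thus
\[
 I_j=\iint_{\stwo\times\C^*}\chi_j(|a|)\int_0^\infty
 \big(|d_\omega F|^2+r^2|d_aF|^2\big)\,\omega\cdot Y_x(r\omega,a)\,\chi_j'(r)\,\dd r\,\dd\omega\,\dd a.
\]
The inner integral tends to $|d_\omega F|^2\,\omega\cdot Y_x(0,a)$. It vanishes for $|a|\ge R$ and is bounded by $\|Y\|_\infty|dF|^2$, which is integrable over $\{|a|<R\}$ by \eqref{eq:slices}. Hence
\[
 I_j\longrightarrow\int_{\C^*}b\big(F(\cdot,a)\big)\cdot Y_x(0,a)\,\dd a.
\]

Finally, $v$ is weakly conformal in $a$, so $2\langle dv(e),d_av(Y_a)\rangle=|d_av|^2\,e\cdot Y$. The terms quadratic in $d_av$ therefore cancel from $\cS(e,Y)$, and
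\[
 |\cS(e,Y)|=\big||d_xv|^2\,e\cdot Y-2\langle dv(e),d_xv(Y_x)\rangle\big|\le3|Y|\,|d_xv|\,|dv|.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:x-energy} and \eqref{eq:log},
\[
 |J_j|\le3\|Y\|_\infty\|dv\|_{L^2(Q_R)}
 \Big(\Lambda R\int_\C\chi_j'(|a|)^2\,\dd a\Big)^{1/2}\longrightarrow0.
\]
Letting $j\to\infty$ in \eqref{eq:split} proves \eqref{eq:variation}.
\end{proof}

\section{An explicit K\"ahler surface}\label{sec:target}

In this section we check that \eqref{eq:X} and \eqref{eq:Omega} define a K\"ahler surface, and we compute the barycenters.

\subsection{The surface and its metric}

\begin{lemma}\label{lem:X}
The set $X$ in \eqref{eq:X} is a compact complex submanifold of $(\CP^1)^4$ of dimension two.
\end{lemma}

\begin{proof}
Replacing $z$ by $1/z$, or $a$ by $1/a$, shows that $X$ is invariant under the automorphisms sending $(z_1,z_2,z_3,z_4)$ to
\[
 (1/z_1,\,z_2,\,1/z_4,\,1/z_3)\qquad\text{and}\qquad(z_1,\,1/z_2,\,z_4,\,z_3).
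\]
So it suffices to work in the open set $\{z_1,z_2\ne\infty\}$. There, the parts of $X$ on which $z_3\ne\infty$ and $z_3\ne0$ are, respectively,
\[
 \{(st,\,s,\,t,\,s^2t):s,t\in\C\}
 \qquad\text{and}\qquad
 \{(s,\,st,\,1/t,\,s^2t):s,t\in\C\}.
\]
Each is a holomorphic graph over two of the four coordinates.
\end{proof}

These are the usual charts of a blow-up: $X$ is $\CP^1\times\CP^1$ blown up at the four points of $\{0,\infty\}^2$.

Formula \eqref{eq:Omega} defines a closed real $(1,1)$-form on $(\CP^1)^4$ with real-analytic coefficients. Since $\sigma_1+\dots+\sigma_4$ is positive and $(\CP^1)^4$ is compact, this form is positive once $K$ is large. Fix such a $K$, and let $g$ be the K\"ahler metric obtained by restriction to $X$.

\subsection{The barycenters}

Define holomorphic maps $\Gamma:\CP^1\times\C^*\to X$ and $\gamma:\CP^1\to X$ by
\[
 \Gamma(z,a)=\Gamma_a(z)=(z,\,a,\,z/a,\,az),\qquad\gamma(z)=(z,\,0,\,\infty,\,0).
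\]
Note that
\begin{equation}\label{eq:pointwise}
 \Gamma_a(z)\longrightarrow\gamma(z)\quad\text{as }a\to0,\qquad\text{for every }z\in\C^*.
\end{equation}
Both maps do take values in $X$, because $X$ is closed.

\begin{proposition}\label{prop:balance}
We have $b(\Gamma_a)=0$ for every $a\in\C^*$, and $b(\gamma)=-8\pi e_3$, where $e_3=(0,0,1)$.
\end{proposition}

\begin{proof}
Along $\Gamma_a$ the function $h_2$ is the constant $h(a)$. By \eqref{eq:h},
\[
 \Gamma_a^*\Omega_X=\Gamma_a^*\Big[(K-3h_2h_1)\,\sigma_1+(1+h_2h_3)\,\sigma_3+K(\sigma_3+\sigma_4)\Big].
\]
Substitute $w=z$, $w=z/a$ and $w=az$ in the terms containing $\sigma_1$, $\sigma_3$ and $\sigma_4$, respectively. For every continuous function $f$ on $\CP^1$, we get
\begin{equation}\label{eq:moment}
\begin{aligned}
 \int f\,\Gamma_a^*\Omega_X
 ={}&\int f(w)\big(K-3h(a)h(w)\big)\,\sigma
 +\int f(aw)\big(1+h(a)h(w)\big)\,\sigma\\
 &+K\int\big(f(aw)+f(w/a)\big)\,\sigma.
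\end{aligned}
\end{equation}

If $f$ is $\omega_1$ or $\omega_2$, all three integrals vanish, as their integrands are odd under the rotation $w\mapsto-w$. Now take $f=\omega_3=h$. The first integral is $-4\pi h(a)$ by \eqref{eq:h}. The second is $\int(h(a)+h(w))\,\sigma=4\pi h(a)$ by the addition law \eqref{eq:addition}. The third vanishes, since the rotation $w\mapsto1/w$ turns $h(w/a)$ into $-h(aw)$. So $b(\Gamma_a)=0$ by \eqref{eq:b}.

Along $\gamma$ the last three coordinates are constant and $h_2=1$. Hence $\gamma^*\Omega_X=(K-3h)\,\sigma$, and $b(\gamma)=2\int\omega\,(K-3\omega_3)\,\sigma=-8\pi e_3$.
\end{proof}

\section{Construction of the stationary map}\label{sec:map}

Define, for $x\ne0$ and $a\ne0$,
\[
 u(x,a)=\Gamma\Big(\frac x{|x|},a\Big).
\]

\begin{proposition}\label{prop:u}
The map $\Gamma$ satisfies \eqref{eq:slices} for some $\Lambda$, and $u\in W^{1,2}_\loc(\R^5,X)$ is a stationary harmonic map.
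\end{proposition}

\begin{proof}
Fix either one of the variables $z$, $a$. As a function of the other, each of the four components of $\Gamma$ is a constant or a M\"obius transformation, so it has energy at most $8\pi$ as a map into the unit sphere. By compactness, $g$ is bounded by a constant multiple of the product metric. This gives \eqref{eq:slices}. By Proposition~\ref{prop:criterion}, $u$ is weakly harmonic and its inner variation is given by \eqref{eq:variation}. This vanishes by Proposition~\ref{prop:balance}.
\end{proof}

\section{Blow-up and the tangent map}\label{sec:tangent}

Let $\phi(x,a)=\gamma(x/|x|)$.

\begin{proposition}\label{prop:phi}
The map $\phi$ is weakly harmonic and not stationary, and $u_\rho\weakto\phi$ in $W^{1,2}_\loc(\R^5,X)$ as $\rho\downarrow0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:criterion} to $F(\omega,a)=\gamma(\omega)$. It shows that $\phi$ is weakly harmonic and, by Proposition~\ref{prop:balance}, that
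\[
 \cD_\phi(Y)=8\pi\int_\C e_3\cdot Y_x(0,a)\,\dd a.
\]
This is positive for $Y=(\eta e_3,0)$, where $\eta\in C_c^\infty(\R^5)$ is nonnegative and $\eta(0)>0$.

Next, $u_\rho(x,a)=\Gamma(x/|x|,\rho a)$. The bounds \eqref{eq:slices} are unchanged by the substitution $a\mapsto\rho a$, so Proposition~\ref{prop:criterion} bounds $u_\rho$ in $W^{1,2}(Q_R)$ uniformly in $\rho$. By \eqref{eq:pointwise}, $u_\rho\to\phi$ almost everywhere, and hence in $L^2(Q_R)$, since $X$ is compact. A bounded family in $W^{1,2}(Q_R)$ that converges in $L^2(Q_R)$ converges weakly in $W^{1,2}(Q_R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(X,g)$ from Section~\ref{sec:target}, and combine Propositions~\ref{prop:u} and~\ref{prop:phi}.
\end{proof}

For Remark~\ref{rem:higher}, let $v$ be $u$ or $\phi$, and put $\tilde v(y,y')=v(y)$ on $\R^5\times\R^{n-5}$. Weak harmonicity and the weak convergence of the rescalings carry over by Fubini's theorem. For a test field $(Y,Y')$, the term $|dv|^2\operatorname{div}_{y'}Y'$ integrates to zero, so
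\[
 \cD_{\tilde v}(Y,Y')=\int_{\R^{n-5}}\cD_v\big(Y(\cdot,y')\big)\,\dd y'.
\]
Thus $\tilde u$ is stationary and its tangent map $\tilde\phi$ is not.

\section{The defect measure}\label{sec:defect}

The energy lost in the blow-up can be read off from \eqref{eq:moment}; compare \cite[Proposition~6.1]{LW}. Let $H_\pm=\{(\pm re_3,a):r\ge0,\ a\in\C\}$.

\begin{proposition}
As $\rho\downarrow0$, in the sense of Radon measures on $\R^5$,
\[
 |du_\rho|^2\,\dd x\,\dd a\weakto|d\phi|^2\,\dd x\,\dd a
 +8\pi(K+1)\,\cH^3\mres H_++8\pi K\,\cH^3\mres H_-.
\]
\end{proposition}

\begin{proof}
The derivatives in $a$ do not contribute, since
\[
 \int_{Q_R}|d_au_\rho|^2=\frac{R^3}3\int_{\stwo}\int_{|a|<\rho R}|d_a\Gamma|^2\,\dd a\,\dd\omega\longrightarrow0.
\]
Letting $a\to0$ in \eqref{eq:moment} gives
\[
 \int f\,\Gamma_a^*\Omega_X\longrightarrow\int f\,\gamma^*\Omega_X+4\pi(K+1)f(0)+4\pi Kf(\infty),
\]
and $z=0,\infty$ are the poles $e_3,-e_3$. In polar coordinates, the measure $|d_xu_\rho|^2\,\dd x\,\dd a$ equals $2\,\Gamma_{\rho a}^*\Omega_X\,\dd r\,\dd a$. The claim follows by dominated convergence in $(r,a)$.
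\end{proof}

So one bubble forms along each of the two half-spaces $H_\pm$, which meet along $\{x=0\}$. The extra term $\sigma_3$ in \eqref{eq:Omega} makes the density on $H_+$ larger by $8\pi$, and this difference balances the barycenter $b(\gamma)=-8\pi e_3$ of the tangent map.

\end{document}
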